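\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\dens}{\mathrm{UnifInt}}
\newcommand{\DCraig}{\mathrm{DCraig}}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\Grzd}{\Grz_{[\Delta]}}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\pr}[1]{\llbracket #1\rrbracket}

\title{The Density of Interpolants in Modal Logic: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the asymptotic results of Kontchakov, Kuijer and Wolter on the density of Craig and uniform interpolants in quasi-normal modal logics, both for ordinary counting and after existential quantification. The main tool is an elementary recursive inequality for the number of inconsistent pairs. One application handles all logics with bounded intra-cell incompatibility, and iterating it handles the difference logic $\Diff$. For bounded-depth extensions of $\Grz$, one bisimulation product replaces the analysis of normal forms. The lower bounds after existential quantification all follow from a single injection.
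\end{abstract}

\maketitle

\section{Introduction}

A Craig interpolant explains why two formulas contradict each other using only the variables they share. A uniform interpolant of a formula does so for all of its opponents at once. Many modal logics lack such interpolants, and Kontchakov, Kuijer and Wolter~\cite{KKW} recently asked how often they are missing.

Take $n$ retained variables, $m$ forgotten variables and a bound $d$ on modal depth, which is dropped for locally tabular logics. Counting up to equivalence, let $\dens_{n,m}$ be the fraction of formulas with a uniform interpolant and $\DCraig_{n,m}$ the fraction of inconsistent pairs with a Craig interpolant. If formulas are identified whenever they become equivalent after existential quantification of the forgotten variables, one obtains two further densities, $\dens^\Pi_{n,m}$ and $\DCraig^\Pi_{n,m}$. The main result of~\cite{KKW} describes the limits of these four quantities. It refers to cells and to the bounded intra-cell incompatibility property (BICIP), which we define below.

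\begin{thm}[\cite{KKW}]\label{thm:main}
Let $L$ be the quasi-normal modal logic determined by a class $\K$ of rooted frames.
\begin{enumerate}
\item Each of the four densities is the product of its values on the cells.
\item If uniform (Craig) interpolation fails at depth $d$ for some $n^*$ and $m^*$, then both uniform (Craig) densities tend to $0$ as $n\to\infty$, for every fixed $m\ge m^*$.
\item For every fixed $n$ and $m\to\infty$, the densities behave as in Table~\ref{table}. Tabular logics have uniform BICIP, and every $\Grzd$ has BICIP.
\end{enumerate}
\end{thm}

\begin{table}[t]
\centering\small
\renewcommand{\tabcolsep}{4pt}
\begin{tabular}{lccccl}
\toprule
logic & $\dens$ & $\DCraig$ & $\dens^\Pi$ & $\DCraig^\Pi$ & Theorems\\
\midrule
any & $\to1$ & & & & \ref{thm:uniform}\\
with BICIP & $\to1$ & $\to1$ & $\liminf>0$ & $\liminf>0$ & \ref{thm:cliques}, \ref{thm:floor}\\
tabular & $\to1$ & $\to1$ & stabilises & stabilises & \ref{thm:tabular}, \ref{thm:stable}\\
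$\Grzd$ & $\to1$ & $\to1$ & $\to1^\dagger$ & $\liminf>0$ & \ref{thm:grz}, \ref{thm:grzq}\\
$\Diff$ & $\to1$ & $\to1$ & $\to0^*$ & $\to0^*$ & \ref{thm:diff}, \ref{thm:diffq}\\
\bottomrule
\end{tabular}
\medskip
\caption{Limits for fixed $n$ and $m\to\infty$. As in~\cite{KKW}, the entry marked $\dagger$ requires $\K$ to contain all finite trees of depth at most $\Delta$, and the entries marked $*$ take $\K$ to be the class of difference frames.}
\label{table}
\end{table}

We prove all of Theorem~\ref{thm:main}, using no result of~\cite{KKW}. Parts (1) and (2) and the first column of the table already have simple proofs there, which we follow in Theorems~\ref{thm:cell}--\ref{thm:uniform}. Most of the work lies in the other three columns, and we simplify it in three ways.

The first concerns ordinary Craig density. If both sides of an inconsistent pair of sets of atoms are non-empty, then neither contains an atom compatible with all the others. We delete such atoms, split the rest arbitrarily, and count the pairs in each part separately (Lemma~\ref{lem:split}). The point is that this step can be repeated inside the parts. For $\Diff$, the proof in~\cite[Section~9]{KKW} computes ordinary and marked weights of box-profiles, bounds a deficit function by the weight of a shell, and needs a separate estimate for one exceptional kind of cell. Here, a short induction covers all cells.

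The second concerns BICIP for $\Grzd$, which is obtained in~\cite[Sections~6 and~8]{KKW} from standard models, shadows, covers, unravelling and sibling merging. We use a single bisimulation product, taken with respect to the \emph{strict} order.

The third concerns existential quantification. We work with the quantified formulas for all $m$ at once, so that profiles for different $m$ need not be compared. Both lower bounds, and the limit for $\Grzd$, then come from one injection (Lemma~\ref{lem:inj}).

We do not reprove the auxiliary results of~\cite{KKW} that Theorem~\ref{thm:main} does not need, such as its sharper bounds on profile sizes or the values of $\Delta$ for which BICIP is uniform.

\subsection{Related work}\mbox{}

\paragraph{\emph{Density of interpolants.}}
The only earlier proof we know of is that of~\cite{KKW}. All definitions of density, as well as cells, pinning, flipping and BICIP, come from that paper. So do several ideas that we reuse: cancelling disjoint unions, enlarging a formula until it has a uniform interpolant, duplicating worlds in $\Grzd$, and describing the atoms of $\Diff$ by cardinalities. Theorems~\ref{thm:tabular}, \ref{thm:stable} and~\ref{thm:diffq} are proved essentially as there.

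\paragraph{\emph{Bisimulation products.}}
These were introduced by Marx~\cite{Marx95,Marx99} to prove Craig interpolation; see~\cite[Section~3]{BCI} for an exposition. We use them to bound the extent of its failure.

\paragraph{\emph{Counting in graphs.}}
Inconsistent pairs are the Widom--Rowlinson configurations of the compatibility graph; see~\cite{CPT}. Repeatedly deleting universal vertices and splitting the remainder is the pattern of the universal clique decomposition of trivially perfect graphs~\cite{DFPV}. No theorem from either area is needed.

\section{Preliminaries}

We assume the basics of modal logic, in particular invariance under bisimulations and p-morphisms~\cite{CZ}. A \emph{frame} is a general frame with a root from which all worlds are reachable, and formulas are evaluated at the root. Fix a class $\K$ of frames and let $L=\Log(\K)$ be the set of formulas valid in it. We write $\varphi\models\psi$ if $\varphi\to\psi\in L$. This relation is preserved by substitutions. Put $\Box^{\le d}\varphi=\bigwedge_{i=0}^d\Box^i\varphi$, and dually for $\Diamond^{\le d}$.

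Let $\tau$ be a finite set of variables. A \emph{$\tau$-model} is a frame in $\K$ with a valuation of $\tau$, taken up to isomorphism. A \emph{$\tau$-colour} is a truth assignment to $\tau$, which we also read as a conjunction of literals. A \emph{$\tau$-atom} is a satisfiable $\tau$-formula of depth $\le d$ that entails or refutes every such formula. Up to equivalence, there are finitely many $\tau$-atoms, and each $\tau$-formula of depth $\le d$ is the disjunction of a unique set of them. We identify the formula with this set.

The retained and forgotten signatures are $\sigma=\sigma_n=\{p_1,\dots,p_n\}$ and $\rho=\rho_m=\{q_1,\dots,q_m\}$, and we put $M=2^m$. A \emph{cell} $C$ is the set of all $(\sigma\cup\rho)$-atoms that entail a given $\sigma$-atom $\Gamma(C)$. As a formula, $C$ is equivalent to $\Gamma(C)$. The number of cells is the number $A_n$ of $\sigma$-atoms, and so is independent of $m$.

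The logic $L$ is \emph{locally tabular} if every finite signature has only finitely many non-equivalent formulas. For such logics we follow~\cite{KKW}: all frames are Kripke frames, and the depth bound is dropped. For any given $n$ and $m$, the latter amounts to taking $d$ large enough. The following logics are locally tabular:
\begin{itemize}
\item \emph{tabular} logics, that is, logics of finitely many finite frames;
\item $\Grzd$, for $\Delta\ge1$, the logic of finite partial orders of depth at most $\Delta$ (every chain has at most $\Delta$ worlds);
\item $\Diff$, the logic of \emph{difference frames} $(W,\ne)$.
\end{itemize}

\section{Uniform and Craig Interpolants}

The \emph{projection} $\pr\varphi$ of a formula $\varphi$ is the class of $\sigma$-models that can be expanded to a model of $\varphi$. Thus, two $(\sigma\cup\rho)$-formulas have the same projection iff they are equivalent over $\K$ after existential quantification of $\rho$. Renaming variables outside $\sigma$ does not change projections, and
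\[
\pr{\varphi\lor\psi}=\pr\varphi\cup\pr\psi,\qquad
\pr{\varphi\land\theta}=\pr\varphi\cap\pr\theta\quad\text{for $\sigma$-formulas }\theta.
\]

Call $\varphi$ and $\psi$ \emph{compatible} if their projections meet, and call the pair $(\varphi,\psi)$ \emph{inconsistent} otherwise. Compatibility says that $\varphi\land\psi'$ is satisfiable, where $\psi'$ is $\psi$ with its variables outside $\sigma$ replaced by fresh ones. It therefore depends on $L$ only, and not on $\K$. Two sets of atoms are compatible iff an atom of one is compatible with an atom of the other.

Let $\varphi,\psi$ be $(\sigma\cup\rho)$-formulas and $\theta$ a $\sigma$-formula, of any depth, with $\varphi\models\theta$. Then $\theta$ is a \emph{Craig interpolant} for $(\varphi,\psi)$ if $\psi\models\neg\theta$. It is a \emph{uniform interpolant} of $\varphi$ if it entails every consequence $\chi$ of $\varphi$ that has no variable from $\rho$. By negating $\chi$ and renaming variables, the last condition becomes:
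\begin{equation}\label{eq:ui}
\text{every formula compatible with $\theta$ is compatible with $\varphi$.}
\end{equation}
Since $\varphi\models\theta$ iff $\pr\varphi\subseteq\pr\theta$, both notions depend only on projections.

\begin{lem}[pinning]\label{lem:pin}
Let $a$ be a $\tau$-atom and $r$ a $\mu$-colour, where $\mu\cap\tau=\emptyset$. Then $a^r=a\land\Box^{\le d}r$ is a $(\tau\cup\mu)$-atom, and every $\tau$-model of $a$ expands to a model of $a^r$.
\end{lem}

\begin{proof}
To expand a model of $a$, give every world the colour $r$. In a model of $\Box^{\le d}r$, a $(\tau\cup\mu)$-formula of depth $\le d$ keeps its truth value when the variables in $\mu$ are replaced by the constants that $r$ assigns to them. The resulting formula is entailed or refuted by $a$.
\end{proof}

In particular, every cell $C$ contains $M$ distinct \emph{pinned atoms} $\Gamma(C)^r$, one for each $\rho$-colour $r$. They have projection $\pr C$, and so are compatible with all atoms of $C$.

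\section{Density of Interpolants}

The density $\dens_{n,m}$ is the fraction of sets of $(\sigma\cup\rho)$-atoms that have a uniform interpolant. The density $\DCraig_{n,m}$ is the fraction of inconsistent pairs of such sets that have a Craig interpolant. Counting the projections of these sets instead gives $\dens^\Pi_{n,m}$ and $\DCraig^\Pi_{n,m}$. We write the subscript $C$ in place of $n,m$ when only subsets of the cell $C$ are considered.

\begin{thm}[cell reduction]\label{thm:cell}
Each of the four densities is the product of its values on the cells.
\end{thm}

\begin{proof}
The cells partition the atoms, the classes $\pr C$ partition the $\sigma$-models, and $\pr{D\cap C}=\pr D\cap\pr C$. So a set of atoms, or a projection, is a free choice of one component in each cell, and a pair is inconsistent iff all its components are.

Interpolants also exist iff they exist for all components. If $\theta$ is an interpolant of either kind for the whole, then $\theta\land\Gamma(C)$ is one for the component in $C$. If the components have interpolants $\theta_C$, then $\bigvee_C(\theta_C\land\Gamma(C))$ is one for the whole. For Craig interpolants this is immediate. For uniform interpolants it follows from~\eqref{eq:ui}, because $\psi$ is compatible with $\varphi\land\Gamma(C)$ iff $\psi\land\Gamma(C)$ is compatible with $\varphi$. Hence numerators and denominators both factorise.
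\end{proof}

Consequently, a density that is at least $1-\varepsilon$ on every cell is at least $1-A_n\varepsilon$ overall.

\subsection{Asymptotics for $m$ fixed and $n\to\infty$}

A \emph{counterexample} is a formula without a uniform interpolant or an inconsistent pair without a Craig interpolant.

\begin{thm}\label{thm:n}
Suppose there is a counterexample of depth $\le d$ for $\sigma_{n^*}$ and $\rho_{m^*}$, and let $m\ge m^*$. Then there is $\varepsilon>0$ such that both densities of the corresponding kind are at most $(1-\varepsilon)^{2^n}$, for all $n\ge n^*$.
\end{thm}

\begin{proof}
The counterexample persists for $\rho_m$, as its projections are unchanged. By Theorem~\ref{thm:cell}, some cell $C$ for $\sigma_{n^*}$ and $\rho_m$ contains a counterexample $D$ or $(D,E)$. Put $\varepsilon=2^{-|C|}$ or $\varepsilon=4^{-|C|}$, respectively.

Let $r$ make all variables of $\mu=\sigma_n\setminus\sigma_{n^*}$ true, and write $D^r=\{a^r\mid a\in D\}$. The disjunction of $C^r$ is the $\sigma_n$-atom $\Gamma(C)^r$, so $C^r$ is a cell of size $|C|$. Substituting $\top$ for $\mu$ turns $D^r$ into $D$, and would turn an interpolant $\theta$ for $D^r$ or $(D^r,E^r)$ into one for $D$ or $(D,E)$. To see this in the uniform case, rename a given $\rho$-free consequence $\chi$ of $D$ so that it avoids $\mu$. Then $D^r\models\chi$, whence $\theta\models\chi$, and the substitution fixes $\chi$. Thus, $C^r$ contains a counterexample.

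Negating the variables in a subset of $\sigma_n$ is an involutive substitution, up to equivalence. It maps $C^r$ to a cell of the same size that also contains a counterexample. These $2^n$ cells prescribe different colours at the root, and so are distinct. On each of them, both densities are at most $1-\varepsilon$. Now apply Theorem~\ref{thm:cell}.
\end{proof}

\subsection{Asymptotics for $n$ fixed and $m\to\infty$}

\begin{thm}\label{thm:uniform}
For every $L$, we have $\dens_{n,m}\ge1-A_n2^{-M}$.
\end{thm}

\begin{proof}
All but a fraction $2^{-M}$ of the sets $D\subseteq C$ contain a pinned atom. Such a $D$ has the same projection as $\Gamma(C)$, which is therefore its uniform interpolant.
\end{proof}

We turn to Craig interpolation. For a set $S$ of atoms, put
\[
e(S)\ =\ 2^{-|S|}\cdot\bigl|\{(D,E)\mid D,E\subseteq S\text{ non-empty},\ (D,E)\text{ inconsistent}\}\bigr|.
\]
A pair with an empty side is inconsistent and has the interpolant $\bot$ or $\top$. A cell $C$ contains at least $2^{|C|}$ such pairs, and so
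\begin{equation}\label{eq:e}
1-\DCraig_C\ \le\ e(C).
\end{equation}
A \emph{clique} is a set of pairwise compatible atoms. As each atom is compatible with itself, $e(S)=0$ for every clique $S$.

\begin{lem}[splitting]\label{lem:split}
Let $S$ be the disjoint union of $U,S_1,\dots,S_k$, where every atom of $U$ is compatible with every atom of $S$. Then
\[
e(S)\ \le\ 2^{-|U|}\prod_{i=1}^k\bigl(2+e(S_i)\bigr).
\]
\end{lem}

\begin{proof}
An inconsistent pair $(D,E)$ with non-empty sides avoids $U$. It is therefore determined by the inconsistent pairs $(D\cap S_i,E\cap S_i)$. Within $S_i$, at most $2\cdot2^{|S_i|}$ inconsistent pairs have an empty side and $e(S_i)2^{|S_i|}$ do not. Multiply over $i$ and divide by $2^{|S|}$.
\end{proof}

Call two atoms of a cell $C$ \emph{twins} if they are compatible with the same atoms of $C$, and let $\inc(C)$ be the number of twin classes. A locally tabular logic has \emph{BICIP} if $\inc(C)\le f(n)$ for some function $f$ and all $n$, $m$ and $C$. It has \emph{uniform BICIP} if $f$ can be chosen constant.

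\begin{thm}\label{thm:cliques}
If a cell $C$ is a union of $k$ cliques, then $1-\DCraig_C\le2^{k-M}$. In particular, BICIP implies $\DCraig_{n,m}\ge1-A_n2^{f(n)-M}$, which tends to $1$ as $m\to\infty$.
\end{thm}

\begin{proof}
Let $U$ be the set of pinned atoms, split $C\setminus U$ into $k$ cliques, and apply Lemma~\ref{lem:split} and~\eqref{eq:e}. For the second claim, note that twin classes are cliques.
\end{proof}

To verify BICIP, we label the $\sigma$-models. Here we may use any class $\K$ that determines $L$.

\begin{lem}[labelling]\label{lem:label}
Let $t$ map $\pr C$ into a set of $k$ labels. Suppose that atoms $a,b\in C$ are compatible whenever $t(\pr a)$ meets $t(\pr b)$. Then $C$ is a union of $k$ cliques, and $\inc(C)\le2^k$.
\end{lem}

\begin{proof}
For each label, the atoms $a$ for which it belongs to $t(\pr a)$ form a clique, and these cliques cover $C$. Compatible atoms share a $\sigma$-model, and hence a label. So $a$ and $b$ are compatible iff $t(\pr a)$ meets $t(\pr b)$, and atoms with the same set of labels are twins.
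\end{proof}

\begin{thm}\label{thm:tabular}
Every tabular logic has uniform BICIP.
\end{thm}

\begin{proof}
Let $\K$ be a finite set of frames with at most $N$ worlds each. The models in $\pr C$ agree on $\Diamond^{\le N}c$ for every $\sigma$-colour $c$, so they all use the same set of at most $N$ colours. There are thus at most $|\K|N^N$ of them. Apply Lemma~\ref{lem:label} with $t$ the identity.
\end{proof}

\section{Density after Existential Quantification}\label{sec:q}

Let $L=\Log(\K)$ be locally tabular, and fix $n$ and a $\sigma$-atom $\Gamma$. Let $C_m$ be the cell of $\Gamma$ for $\rho_m$, and put
\[
\Q_m=\{\pr D\mid D\subseteq C_m\},\qquad \Q=\bigcup_{m\ge0}\Q_m.
\]
Then $\Q_m\subseteq\Q_{m+1}$, and each $\Q_m$ is finite and closed under unions. The set $\Q$ consists of the projections of all formulas that entail $\Gamma$. Define the \emph{annihilator} of $x\in\Q$ as
\[
x^\perp=\{y\in\Q\mid x\cap y=\emptyset\}.
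\]

\begin{lem}\label{lem:crit}
Let $x,y\in\Q$ be non-empty. Then $(x,y)$ has no Craig interpolant, and $x$ has a uniform interpolant iff $x^\perp=\{\emptyset\}$.
\end{lem}

\begin{proof}
The atom $\Gamma$ entails or refutes every $\sigma$-formula $\theta$. So, if $x\subseteq\pr\theta$, then $\pr\theta$ includes every member of $\Q$. This gives the first claim and, by~\eqref{eq:ui}, the `only if' part of the second. Conversely, let $x^\perp=\{\emptyset\}$. If $\psi$ is compatible with $\Gamma$, then $\pr{\psi\land\Gamma}$ is a non-empty member of $\Q$, and so meets $x$. Hence $\Gamma$ is a uniform interpolant of $x$.
\end{proof}

\begin{lem}\label{lem:inj}
Suppose $L$ has BICIP, and put $\kappa=2^{f(n)}$.
\begin{enumerate}
\item There are at most $\kappa$ annihilators.
\item The map $(x,y)\mapsto(x\cup y,x^\perp)$ is injective on disjoint pairs from $\Q$.
\end{enumerate}
Consequently, $\Q_m$ contains at most $\kappa|\Q_m|$ disjoint pairs.
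\end{lem}

\begin{proof}
(1) Let $x_1,\dots,x_k$ have distinct annihilators. For large $m$, we have $x_i=\pr{D_i}$ with $D_i\subseteq C_m$, and the sets $x_i^\perp\cap\Q_m$ are already distinct. But $x_i^\perp\cap\Q_m$ depends only on which twin classes of $C_m$ meet $D_i$. Hence $k\le\kappa$.

(2) Suppose $(x,y)$ and $(x',y')$ have the same image. Then $x\subseteq x'\cup y'$ and $y'\in x^\perp$, so $x\subseteq x'$. By symmetry $x=x'$, and then $y=y'$ by disjointness.
\end{proof}

\begin{thm}\label{thm:floor}
If $L$ has BICIP, then $\DCraig^\Pi_{n,m}$ and $\dens^\Pi_{n,m}$ are at least $2^{-f(n)A_n}$ for all sufficiently large $m$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:cell}, it suffices to prove the bound $1/\kappa$ for $C_m$. Among the at most $\kappa|\Q_m|$ disjoint pairs, the $|\Q_m|$ pairs $(x,\emptyset)$ have Craig interpolants. This proves the first bound.

For each annihilator $I$, choose $y_I\in I$ such that $I\cap y_I^\perp$ is minimal under inclusion, which is possible by Lemma~\ref{lem:inj}(1). Then $I\cap y_I^\perp=\{\emptyset\}$, since a non-empty member $z$ could be removed by replacing $y_I$ with $y_I\cup z$. Let $m$ be so large that all $y_I$ belong to $\Q_m$. For $x\in\Q_m$ and $I=x^\perp$, the annihilator of $x\cup y_I$ is $I\cap y_I^\perp$, so $x\cup y_I$ has a uniform interpolant. By Lemma~\ref{lem:inj}, the map $x\mapsto x\cup y_{x^\perp}$ from $\Q_m$ to itself is at most $\kappa$-to-one. This proves the second bound.
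\end{proof}

For fresh variables $u_1,\dots,u_s$, put
\[
\beta_s=\bigwedge_{i=1}^s\Diamond^{\le s}\Bigl(u_i\land\bigwedge_{j\ne i}\neg u_j\Bigr).
\]
A frame with at least $s$ worlds has $s$ worlds within distance $s$ of its root. So $\pr{\beta_s}$ is the class of $\sigma$-models with at least $s$ worlds.

\begin{thm}\label{thm:stable}
If $L=\Log(\K)$ is tabular, then $\dens^\Pi_{n,m}$ and $\DCraig^\Pi_{n,m}$ are eventually constant in $m$.
\end{thm}

\begin{proof}
Some $\neg\beta_s$ belongs to $L$, so all frames in $\K$ have fewer than $s$ worlds. Hence there are finitely many $\sigma$-models, and $\Q_m=\Q$ for large $m$. Now apply Theorem~\ref{thm:cell}.
\end{proof}

\section{Case Study: Bounded-Depth Extensions of Grz}

Put $B_1=2^n$ and $B_{j+1}=2^n\cdot2^{B_j}$.

\begin{thm}\label{thm:grz}
Every cell of $\Grzd$ is a union of $B_\Delta$ cliques, and $\Grzd$ has BICIP.
\end{thm}

\begin{proof}
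Let $\K$ consist of the finite rooted partial orders of depth at most $\Delta$. Label the worlds of a $\sigma$-model recursively along the strict order:
\[
t(w)=\bigl(\text{the $\sigma$-colour of }w,\ \{t(w')\mid w<w'\}\bigr).
\]
Label each model by the label of its root. By induction on depth, at most $B_\Delta$ labels occur. We check the hypothesis of Lemma~\ref{lem:label}.

Suppose $X\in\pr a$ and $Y\in\pr b$ have the same label. Take the pairs $(v,w)\in X\times Y$ with $t(v)=t(w)$, give each the common $\sigma$-colour of $v$ and $w$, and put
\[
(v,w)<(v',w')\quad\text{iff}\quad v<v'\text{ and }w<w'.
\]
The pair of roots generates a finite partial order $Z$ of depth at most $\Delta$. If $(v,w)\in Z$ and $v<v'$, then $t(v)=t(w)$ provides $w'>w$ with $t(v')=t(w')$, and symmetrically. So the coordinate maps $Z\to X$ and $Z\to Y$ are colour-preserving p-morphisms for $<$, and hence for $\le$. Pulling back valuations of $\rho$ along them shows $Z\in\pr a\cap\pr b$.
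\end{proof}

Thus, Theorems~\ref{thm:cliques} and~\ref{thm:floor} apply to $\Grzd$. One entry of its row in Table~\ref{table} remains.

\begin{thm}\label{thm:grzq}
Let $\Grzd=\Log(\K)$, where $\K$ contains all finite trees of depth at most $\Delta$. Then $\lim_{m\to\infty}\dens^\Pi_{n,m}=1$ for every $n$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:cell}, we can fix $\Gamma$ and use the notation of Section~\ref{sec:q}. If $\Delta=1$, then $\pr\Gamma$ consists of a single model and the claim is trivial. Let $\Delta\ge2$.

Every non-empty $y=\pr\psi\in\Q$ includes infinitely many members of $\Q$. Indeed, by unravelling, $\psi$ holds in a finite tree of depth at most $\Delta$. Add copies of a leaf as its siblings, or as its children if it is the root. The resulting trees are bisimilar to the original one, so $y$ contains arbitrarily large finite models. Hence infinitely many of the classes $\pr{\psi\land\beta_s}=y\cap\pr{\beta_s}$ are distinct.

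By Lemma~\ref{lem:crit}, it follows that $x^\perp$ is infinite whenever $x$ has no uniform interpolant. Fix $k\ge1$. As there are finitely many annihilators, for all large $m$ every such $x\in\Q_m$ is the first component of at least $k$ disjoint pairs from $\Q_m$. By Lemma~\ref{lem:inj}, these $x$ form a fraction at most $\kappa/k$ of $\Q_m$. Since $k$ was arbitrary, the claim follows.
\end{proof}

\section{The Difference Logic $\Diff$}

Let $\K$ be the class of difference frames. An atom is given by the colour of the root together with, for each colour $c$, whether $c$ occurs never, once, or at least twice. Indeed, these data are expressed by the formulas $c$, $c\lor\Diamond c$ and $\Diamond(c\land\Diamond c)$. Conversely, if two models have the same data, then equality of colours is a bisimulation between them.

Fix a cell $C$, and let $c_1,\dots,c_h$ be the $\sigma$-colours that occur at least twice according to $\Gamma(C)$. Then $\pr C$ contains exactly one model $X_v$ for each vector $v=(v_1,\dots,v_h)$ of cardinals $v_i\ge2$, namely the one with $v_i$ worlds of colour $c_i$. Vectors are ordered coordinatewise.

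Every $a\in C$ has a unique model in which no $(\sigma\cup\rho)$-colour occurs more than twice. Let $X_{v(a)}$ be its $\sigma$-reduct, so that $v(a)\in\{2,\dots,2M\}^h$. Atoms with the same vector share a $\sigma$-model, and so form a clique. Call $a$ \emph{flexible} if each $c_i$ is refined by a $(\sigma\cup\rho)$-colour that occurs at least twice according to $a$.

\begin{lem}\label{lem:flex}
If $a$ is flexible, then $\pr a=\{X_v\mid v\ge v(a)\}$. Every $v\in\{2,\dots,2M\}^h$ is the vector of at least $M$ flexible atoms.
\end{lem}

\begin{proof}
The first claim holds because the models of $a$ are obtained from the smallest one by adding worlds of colours that already occur twice. For the second, divide the $v_i$ worlds of colour $c_i$ in $X_v$ into pairs and at most one singleton. There are at most $M$ such groups, at least one of which is a pair. For each $i$, give these groups distinct $\rho$-colours, and colour the remaining worlds arbitrarily. This yields a flexible atom with vector $v$. By permuting the $\rho$-colours, we can give the root any of the $M$ of them.
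\end{proof}

\begin{thm}\label{thm:diff}
For every cell $C$ of $\Diff$, we have $1-\DCraig_C\le2\cdot3^h\cdot2^{-M}$. Consequently, $\lim_{m\to\infty}\DCraig_{n,m}=1$ for every $n$.
\end{thm}

\begin{proof}
Put $\varepsilon=2\cdot3^h\cdot2^{-M}$. We may assume $\varepsilon\le1$. A \emph{box} is a product of $h$ subintervals of $\{2,\dots,2M\}$. For a box $B$, let $C_B=\{a\in C\mid v(a)\in B\}$. We show $e(C_B)\le\varepsilon$ by induction on $|B|$, the empty box being trivial.

Let $\ell$ be the least vector in $B$. Then $B\setminus\{\ell\}$ is the disjoint union of the smaller boxes
\[
B^i=\{v\in B\mid v_i>\ell_i\text{ and }v_j=\ell_j\text{ for all }j<i\},\qquad i=1,\dots,h.
\]
Let $U$ be the set of flexible atoms with vector $\ell$. By Lemma~\ref{lem:flex}, there are at least $M$ of them, and they are compatible with all atoms of $C_B$. The rest of $C_B$ splits into the clique of the other atoms with vector $\ell$ and the sets $C_{B^1},\dots,C_{B^h}$. Lemma~\ref{lem:split} gives
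\[
e(C_B)\ \le\ 2^{-M}\cdot2\cdot(2+\varepsilon)^h\ \le\ \varepsilon.
\]
For the largest box, $C_B=C$, and the bound follows from~\eqref{eq:e}. The limit follows from Theorem~\ref{thm:cell}, since $h\le2^n$.
\end{proof}

\subsection{Density in $\Diff$ after Quantification}

\begin{thm}\label{thm:diffq}
Over difference frames, $\dens^\Pi_{n,m}$ and $\DCraig^\Pi_{n,m}$ tend to $0$ as $m\to\infty$, for every $n$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:cell}, it suffices to consider one $\sigma$-atom $\Gamma$. Let $\Gamma$ say that there are at least two worlds and that all worlds have a given $\sigma$-colour. Then $h=1$, and we identify $X_v$ with the cardinal $v$.

The projection of a flexible atom is one of the $2M-1$ rays $\{v\mid v\ge\ell\}$ with $2\le\ell\le2M$. The other atoms give all worlds distinct $\rho$-colours, so their projections are exactly $\{2\},\dots,\{M\}$. Hence $\Q_m$ contains all subsets of $\{2,\dots,M\}$, and each of its members is the union of such a subset and at most one ray. Therefore
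\[
2^{M-1}\ \le\ |\Q_m|\ \le\ M2^M,
\]
and $\Q_m$ contains at least $3^{M-1}$ disjoint pairs.

By Lemma~\ref{lem:crit}, at most $2|\Q_m|$ pairs have a Craig interpolant. By the same lemma, a non-empty $x\in\Q_m$ with a uniform interpolant contains every finite $v\ge2$, because $\{v\}\in\Q$. It then includes a ray, and so equals $\pr\Gamma$. Thus
\[
\DCraig^\Pi_{C_m}\le6M\left(\tfrac23\right)^M,\qquad
\dens^\Pi_{C_m}\le2^{2-M}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

All ordinary Craig densities in Table~\ref{table} tend to $1$ for the same reason. Each application of the splitting lemma gains a factor $2^{-M}$ and loses a factor that does not depend on $m$. The lemma holds for every quasi-normal logic at every fixed depth. Hence, with no assumption of local tabularity, $\DCraig_{n,m}\to1$ whenever every cell is a union of $k(m)$ cliques and $2^m-k(m)\to\infty$.

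We have not settled the question from~\cite{KKW} whether $\DCraig_{n,m}\to1$ holds for all quasi-normal logics. A natural next step is to look for recursive splittings of the cells of $\mathsf{K4.3}$, $\mathsf{S4.3}$ and weak $\mathsf{K4}$, which are among the open cases listed there.

\end{document}
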